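# Orbit projections and exact branching laws away from the walls

Claude

*Autonomous unpublished manuscript*

## Introduction

This paper studies how precisely the projection of a coadjoint orbit predicts the restriction of the corresponding representation. For the discrete series of every real semisimple group, we show that the prediction is exact, with no dilation, outside a fixed neighbourhood of the walls of the Weyl chamber. This follows from a criterion valid for every pair of connected reductive groups.

Let $K_0\subset\hat K_0$ be compact connected groups and $\lambda$ a dominant weight of $\hat K_0$. Since Heckman [He] (see also [Br1]) it is known that a dominant weight $\mu$ lies in the moment polytope $\Delta_{K_0}(\hat K_0\cdot\lambda)$ if and only if $V_{N\mu}\subset V_{N\lambda}$ for some $N\geq1$. Berenstein–Sjamaar [BS], Belkale–Kumar [BK] and Ressayre [Re] found the inequalities of these polytopes.

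For a noncompact group, Duflo, Heckman and Vergne [DHV] related the projection of a regular elliptic orbit to Blattner's formula. Paradan [P1] expressed multiplicities of discrete series as indices on reduced spaces. Deltour [De] obtained the inequalities for holomorphic orbits. These formulas are alternating sums or indices, and the inequalities are asymptotic, so one question remains.

> Which lattice points of the moment polyhedron are highest weights of actual components?

All of them are when the *saturation* property holds. Knutson and Tao proved it for tensor products in type $A$ [KT], and type $D$ is treated in the recent preprint [OA]. Kapovich and Millson conjecture it for tensor products in all simply laced types [KM]. Pasquier–Ressayre [PR] and Fei [F] established it for several particular pairs of groups. It fails in general, already for the holomorphic discrete series of $Sp(4,\mathbb R)$.

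The general result available is Khovanskii's theorem on finitely generated monoids [Kh]. It applies to points far from the *whole* boundary of the cone. It says nothing near the faces given by Schubert calculus, and in particular nothing near the lowest $K$-type. Our results hold up to and on all these faces.

**Section 1** introduces a variety $X$ that covers compact branching, discrete series, and Deltour's varieties $K\cdot\Lambda\times E$. It carries multiplicities $m(\mu,\lambda)$ and a self-dual module $\mathfrak m$. For a branching problem $\mathfrak m=\hat{\mathfrak k}/\mathfrak k$, and for a discrete series $\mathfrak m=\mathfrak p$.

**Section 2** considers *movable pairs* $(\gamma,w)$, made of a one-parameter subgroup and a Weyl group element. Movability is essentially the Levi-movability of [BK]. Each pair gives a familiar inequality $\langle w\lambda-\mu,\gamma\rangle\geq0$. We replace it by the arithmetic condition
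$$(w\lambda)|_T-\mu\ \in\ M_\gamma:=\mathbb N\{\beta\text{ weight of }\mathfrak m\ ;\ \langle\beta,\gamma\rangle\geq0\}.\tag{$*$}$$
More precisely, we attach to the pair a partition function $p_{\gamma,w}$, with values in $\mathbb N\cup\{\infty\}$, which is nonzero exactly when $(*)$ holds. There are finitely many such functions. Let $p$ be their minimum. Call a weight *$c$-regular* if its pairing with every simple coroot is at least $c$.

**Theorem A.** *One always has $m\leq p$. For every $k\geq1$ there is a constant $c$ such that*
$$\min\bigl(k,m(\mu,\lambda)\bigr)=\min\bigl(k,p(\mu,\lambda)\bigr)$$
*whenever $\mu$ and $\lambda$ are $c$-regular. In particular, for such weights, $m(\mu,\lambda)\neq0$ if and only if $(*)$ holds for every movable pair.*

Away from the walls, the support and all small multiplicities are therefore given without cancellation.

**Section 3** turns to saturation. Let $Q_{\mathfrak m}$ be the lattice generated by the weights of $\mathfrak m$. We call $\mathfrak m$ *normal* if every $M_\gamma$ contains all the points of $Q_{\mathfrak m}$ in the cone it spans.

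**Theorem B.** *Assume that $Q_{\mathfrak m}$ contains the roots of $K$.*

1. *If $\mathfrak m$ is normal, there is a constant $c$ such that, for $c$-regular $\mu$ and $\lambda$,*
$$m(\mu,\lambda)\neq0\iff\lambda|_T-\mu\in Q_{\mathfrak m}\ \text{ and }\ m(N\mu,N\lambda)\neq0\text{ for some }N\geq1.$$
2. *For a branching problem $K\subset\hat K$, such a constant exists only if $\hat{\mathfrak k}/\mathfrak k$ is normal.*

We then prove normality for a large class of pairs, without case analysis.

**Theorem C.** *Let $\hat K_0$ be compact, connected and semisimple. Let $K_0$ be a closed connected subgroup containing no simple factor of $\hat K_0$. Suppose that $K_0$ has maximal rank, or is the identity component of the fixed group of an automorphism of finite order. Then there is a constant $c$ such that, for $c$-regular $\mu$ and $\lambda$, one has $V_\mu\subset V_\lambda$ if and only if $\mu\in\Delta_{K_0}(\hat K_0\cdot\lambda)$ and $\lambda|_T-\mu$ lies in the restriction of the root lattice of $\hat K_0$.*

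**Section 4** contains the main application.

**Theorem D.** *Let $G_0$ be a connected linear semisimple group with no compact simple factor and with a compact Cartan subgroup. Let $K_0$ be a maximal compact subgroup and $Q$ the root lattice of $G_0$. There is a constant $c$, depending only on $G_0$, with the following property. Let $\pi$ be a discrete series whose lowest $K_0$-type $\Lambda$ lies in the open Weyl chamber of its Harish-Chandra parameter. If $\Lambda$ and $\mu$ are $c$-regular for $K_0$, then*
$$V_\mu\subset\pi\iff\mu\in(\Lambda+Q)\cap\Delta_{K_0}(G_0\cdot\Lambda).$$

Both hypotheses on $\Lambda$ hold once the Harish-Chandra parameter is far enough from the walls. The section also treats restrictions and tensor products of holomorphic discrete series. It ends with examples showing that neither regularity hypothesis can be removed.

Our proof does not give an explicit value of $c$. It also does not determine the spectrum on the walls, so it does not settle the conjecture of [KM].

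The geometric tool is Luna's slice theorem [Lu]. Related local methods were used by Brion for the general faces of moment polytopes [Br2] and by Paradan for stable multiplicities [P2]. The argument of §2.3 reflects the fact, studied by Katthän [Kat], that the holes of an affine monoid come in families parallel to its faces.

## Notation

The groups $K\subset\hat K$ are connected, complex and reductive. A subscript $0$ indicates a real group. All Lie algebras are complex. We fix maximal tori $T\subset\hat T$ and Borel subgroups $B\subset\hat B$ containing them. The opposite Borel subgroups are $B^-$ and $\hat B^-$, and the Weyl groups are $W$ and $\hat W$.

For a one-parameter subgroup $\gamma$ of $T$, possibly trivial, a superscript $\gamma$ denotes fixed points or centralizers. The superscripts $>0$ and $<0$ denote the sums of the positive and of the negative weight spaces of $\gamma$. A pair $a=(\mu,\lambda)$ of weights of $T$ and $\hat T$ is called dominant, strictly dominant or $c$-regular when both entries are.

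## 1. The variety $X$ and its invariant sections

In this section we put the three problems in a common form and compare invariant sections with their jets along an orbit.

### 1.1. Definitions

Let $E$ be a $K$-module and $F$ a $\hat K$-module. Let $V\subset F$ be a $\hat B^-$-stable subspace such that $F\cong V\oplus V^*$ as $\hat T$-modules. Put
$$X=K/B\times(\hat K\times_{\hat B^-}V)\times E,\qquad\mathfrak m=\hat{\mathfrak k}/\mathfrak k\oplus F\oplus E\oplus E^*.$$
Then $X$ is a smooth irreducible closed subvariety of $K/B\times\hat K/\hat B^-\times F\times E$, on which $K$ acts diagonally. We write its points as $(B_1,\hat B_2,v,e)$, where $B_1$ and $\hat B_2$ are Borel subgroups.

For $a=(\mu,\lambda)$, let $\mathcal L_a$ be the pullback of $(K\times_B\mathbb C_{-\mu})\boxtimes(\hat K\times_{\hat B^-}\mathbb C_\lambda)$, and set
$$m(a)=\dim H^0(X,\mathcal L_a)^K\in\mathbb N\cup\{\infty\}.$$
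If $F=0$ and $a$ is dominant, the Borel–Weil theorem gives
$$m(a)=\dim\operatorname{Hom}_K(V_\mu,V_\lambda\otimes\mathbb C[E]).$$
The case $E=F=0$ is what we call a *branching problem*. The space $V$ will serve for the discrete series.

Let $\Gamma$ be the set of dominant $a$ with $m(a)\neq0$. Since $X$ is irreducible,
$$m(a+g)\geq m(a)\qquad\text{for all }a\text{ and all }g\in\Gamma.\tag{1}$$
The dominant bundles are globally generated, and $X$ is projective over an affine variety. Their ring of sections is therefore finitely generated, and so is its ring of invariants. Hence $\Gamma$ is a finitely generated monoid. It spans a rational polyhedral cone $\mathcal C$, and every rational point of $\mathcal C$ has a positive multiple in $\Gamma$.

The monoid $\Gamma$ contains strictly dominant elements. Indeed, if $\lambda$ is strictly dominant, the stabilizer in $K$ of the highest weight line of $V_\lambda$ is $B$. So $(\lambda|_T,\lambda)$ is such an element.

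### 1.2. Two lemmas

**Lemma 1.1.** *If a diagonalizable subgroup $D\subset K$ fixes $x\in X$, then the $D$-modules $T_xX\oplus T_x^*X$ and $\mathfrak k\oplus\mathfrak k\oplus\mathfrak m$ are isomorphic up to trivial summands.*

*Proof.* The group $D$ lies in a maximal torus of $B_1$ and in a maximal torus of $\hat B_2$. The space $T_xX$ has a filtration with quotients $\mathfrak k/\mathfrak b_1$, $\hat{\mathfrak k}/\hat{\mathfrak b}_2$, a translate of $V$, and $E$. Adding the dual to each gives respectively $\mathfrak k$, $\hat{\mathfrak k}$, $F$ and $E\oplus E^*$, up to trivial summands. ∎

For $x\in X$, put
$$S_x=T_xX/\mathfrak k\cdot x,\qquad e_x(a)=\dim\bigl(\operatorname{Sym}S_x^*\otimes\mathcal L_{a,x}\bigr)^{K_x}.$$
Suppose that $g$ is strictly dominant and that $s\in H^0(X,\mathcal L_g)^K$ is nonzero. Then $X_s=\{s\neq0\}$ is affine, because $\mathcal L_g$ is ample for the projective morphism $X\to F\times E$.

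**Lemma 1.2.** *Let $g$ and $s$ be as above.*

1. *For all $x\in X$ and all $a$, one has $m(a)\leq e_x(a)$.*
2. *If $K\cdot x$ is a closed orbit of $X_s$, then $K_x$ is diagonalizable, and $\sup_Nm(a+Ng)\geq e_x(a)$ for all $a$.*

*Proof.* Filter the invariant sections by their order of vanishing along $K\cdot x$. This filtration is separated. Its $j$-th quotient embeds in the space of invariant sections on $K\cdot x$ of the homogeneous bundle with fibre $\operatorname{Sym}^jS_x^*\otimes\mathcal L_{a,x}$. This proves 1.

For 2, the group $K_x$ is reductive by Matsushima's criterion. It lies in a Borel subgroup, so it is diagonalizable. Let $I$ be the ideal of the orbit. Since $X_s$ is affine and $K$ is reductive, the map
$$H^0(X_s,I^j\mathcal L_a)^K\longrightarrow(\operatorname{Sym}^jS_x^*\otimes\mathcal L_{a,x})^{K_x}$$
is onto for every $j$. Hence $\dim H^0(X_s,\mathcal L_a)^K\geq e_x(a)$. This space is the increasing union of the spaces $s^{-N}H^0(X,\mathcal L_{a+Ng})^K$. ∎

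## 2. An arithmetic Hilbert–Mumford criterion

We now show that the relevant spaces $S_x$ can be read from $\mathfrak m$, and we prove Theorem A.

### 2.1. Movable pairs

For a one-parameter subgroup $\gamma$ of $T$, let $H_\gamma$ be the kernel of the action of $T$ on $\mathfrak m^\gamma$. It contains the image of $\gamma$ and may be disconnected. We say that $\gamma$ is *adapted* if $H_\gamma$ is central in $K^\gamma$. Equivalently, every root of $K$ orthogonal to $\gamma$ is an integral combination of weights of $\mathfrak m^\gamma$.

**Lemma 2.1.** *If $\gamma$ is adapted, then $H_\gamma$ is central in $\hat K^\gamma$ and fixes $X^\gamma$ pointwise.*

*Proof.* The group $H_\gamma$ acts trivially on $\mathfrak k^\gamma$ and on $(\hat{\mathfrak k}/\mathfrak k)^\gamma$. It is thus central in the connected group $\hat K^\gamma$. A Borel subgroup of $K$ or $\hat K$ containing the image of $\gamma$ contains a maximal torus of the centralizer of $\gamma$, hence contains $H_\gamma$. Finally, $H_\gamma$ fixes $F^\gamma$ and $E^\gamma$. ∎

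For $w\in\hat W$, let $C(\gamma,w)$ be the component of $X^\gamma$ containing the $T$-fixed point $x_w=(B,w\hat B^-w^{-1},0,0)$. The torus $T$ acts on $\mathcal L_{a,x_w}$ by
$$\chi_w(a)=(w\lambda)|_T-\mu.$$
If $\gamma$ is adapted, $H_\gamma$ acts by this same character on every fibre over $C(\gamma,w)$.

**Definition 2.2.** The pair $(\gamma,w)$ is *movable* if $\gamma$ is adapted and the infinitesimal action
$$\mathfrak k^{<0}\longrightarrow(T_xX)^{<0}\tag{2}$$
is bijective for some, hence for general, $x\in C(\gamma,w)$.

Let $\beta_1,\dots,\beta_q$ be the weights of $\mathfrak m^{>0}$, repeated with multiplicity. Let $P_{\gamma,w}(a)$ be the number of $n\in\mathbb N^q$ such that $\chi_w(a)$ and $\sum n_i\beta_i$ agree on $H_\gamma$. It is finite, and it is nonzero exactly when $\chi_w(a)\in M_\gamma$. We set
$$p_{\gamma,w}(a)=\begin{cases}P_{\gamma,w}(a)&\text{if }P_{\gamma,w}(a)=0\text{ or }K^\gamma\text{ has an open orbit in }C(\gamma,w),\\ \infty&\text{otherwise.}\end{cases}$$
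All these data depend on $\gamma$ only through its signs on the weights of $\mathfrak k\oplus\mathfrak m$. The function $p$ is the minimum of the $p_{\gamma,w}$ over the movable pairs.

**Proposition 2.3.** *Let $(\gamma,w)$ be movable, and let $x\in C(\gamma,w)$ be a point where (2) is bijective. Then, as $H_\gamma$-modules,*
$$S_x\cong\bigl(T_xC(\gamma,w)/\mathfrak k^\gamma\cdot x\bigr)\oplus\mathfrak m^{>0},$$
*and the first summand is trivial. Consequently $m\leq p_{\gamma,w}$.*

*Proof.* We first show that $\mathfrak k^{>0}\to T_xX$ is injective. Use the trace form of a faithful representation of $\hat K$. An element $\xi$ of the kernel lies in $\mathfrak b_1$ and $\hat{\mathfrak b}_2$. Having positive weights for $\gamma$, it lies in their derived algebras, so it is orthogonal to both. The surjectivity of (2) gives $\hat{\mathfrak k}^{<0}\subset\mathfrak b_1+\hat{\mathfrak b}_2$. Thus $\xi$ is orthogonal to $\hat{\mathfrak k}^{<0}$, and $\xi=0$.

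The positive part of Lemma 1.1 reads
$$(T_xX)^{>0}\oplus\bigl((T_xX)^{<0}\bigr)^*\cong\mathfrak k^{>0}\oplus\mathfrak k^{>0}\oplus\mathfrak m^{>0}.$$
By (2), the second term on the left is $\mathfrak k^{>0}$. Hence $S_x^{>0}\cong\mathfrak m^{>0}$. Moreover $S_x^{<0}=0$, and $H_\gamma$ acts trivially on $S_x^\gamma$ by Lemma 2.1.

For general $x$, we obtain $\dim(\operatorname{Sym}S_x^*\otimes\mathcal L_{a,x})^{H_\gamma}=p_{\gamma,w}(a)$. Since $H_\gamma\subset K_x$, Lemma 1.2 gives the inequality. ∎

### 2.2. The pair attached to a strictly dominant element of $\Gamma$

The next proposition is the key step. It identifies the whole stabilizer of a general closed orbit, including its group of components.

**Proposition 2.4.** *Let $g\in\Gamma$ be strictly dominant. There is a movable pair $(\gamma,w)$ such that $\chi_w(g)$ is trivial on $H_\gamma$ and*
$$\sup_Nm(a+Ng)\geq p_{\gamma,w}(a)\qquad\text{for every }a.$$

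*Proof.* Fix a nonzero invariant section $s$ of $\mathcal L_g$. Among the points of $X_s$ with closed orbit, choose $x$ whose stabilizer $H$ has least dimension, and then fewest components. By Lemma 1.2, $H$ is diagonalizable. After translating $x$, we may assume that $x=(B,\hat B_2,v,e)$ and $H\subset T$.

*Step 1: choice of $\gamma$.* By Luna's slice theorem, the stabilizer of a point of $S_x$ near $0$ with closed $H$-orbit is also the stabilizer of a point of $X_s$ with closed $K$-orbit. By minimality and homogeneity, every closed $H$-orbit in $S_x$ is a fixed point.

Write $S_x=S_x^H\oplus S'$. Then every $H$-orbit in $S'$ has $0$ in its closure. Apply the Hilbert–Mumford criterion to a vector having a nonzero component in every weight space of $S'$. This gives a one-parameter subgroup $\gamma$ of $H^\circ$ that is positive on all weights of $S'$. After perturbing $\gamma$, we may also assume that it is nonzero on every root of $K$ that is nontrivial on $H^\circ$. Then $H^\circ$ is central in $K^\gamma$. (If $H$ is finite, then $S'=0$ and $\gamma$ is trivial.)

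We have $T_xX\cong\mathfrak k/\mathfrak h\oplus S_x$. By Lemma 1.1, the nontrivial part of the $H$-module $\mathfrak m$ is therefore $S'\oplus S'^*$. So $H$ acts trivially on $\mathfrak m^\gamma$, that is, $H\subset H_\gamma$.

*Step 2: $\gamma$ is adapted.* Let $Z$ be the kernel of $K^\gamma$ on $\mathfrak m^\gamma$. Suppose that this closed normal subgroup is not central. Then it contains a simple factor $L$ of $K^\gamma$.

Since $L$ acts trivially on $(\hat{\mathfrak k}/\mathfrak k)^\gamma$, it is also a simple factor of $\hat K^\gamma$. Hence $B\cap L$ and $\hat B_2\cap L$ are Borel subgroups of $L$, and they share a maximal torus of $L$. This torus also fixes $v\in F^\gamma$ and $e\in E^\gamma$. It therefore lies in $H^\circ$, which is central in $K^\gamma$. This is impossible.

So $Z$ is central, and so is its subgroup $H_\gamma$. By Lemma 2.1, $H_\gamma$ fixes $x$. We conclude that $H=H_\gamma$.

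*Step 3: conclusion.* Contracting $v$ and $e$ to $0$ and moving $\hat B_2$ by $\hat K^\gamma$, we see that $x\in C(\gamma,w)$ for some $w$. The map (2) is onto because $S_x^{<0}=0$, and injective because $\mathfrak h\subset\mathfrak t$. So $(\gamma,w)$ is movable.

Since $s(x)\neq0$, the character $\chi_w(g)$ is trivial on $H$. Proposition 2.3 and the equality $K_x=H_\gamma$ give $e_x\geq p_{\gamma,w}$. Lemma 1.2 completes the proof. ∎

### 2.3. Proof of Theorem A

The inequality $m\leq p$ is Proposition 2.3.

We first check that a strictly dominant $a$ with $p(a)\geq1$ lies in $\mathcal C$. Suppose not. Join $a$ to a strictly dominant element of $\Gamma$, and let $g_1$ be the point of $\mathcal C$ on this segment nearest to $a$. It is rational and strictly dominant, so it has a multiple $g\in\Gamma$. By Proposition 2.4, $a+Ng\in\Gamma$ for some $N$. Rescaling gives a point of $\mathcal C$ on the segment nearer to $a$ than $g_1$, a contradiction.

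Now suppose that the theorem fails for some $k$. Then there are an integer $j\geq1$ and a sequence $(a_n)$, with $a_n$ $n$-regular, such that
$$m(a_n)<j\leq p(a_n).$$
By the previous paragraph, $a_n\in\mathcal C$. Let $g_1,\dots,g_r$ generate $\Gamma$. Writing $a_n$ as a nonnegative combination of them and taking integer parts, we get
$$a_n=b_n+\sum_it_{i,n}\,g_i,\qquad t_{i,n}\in\mathbb N,$$
with $b_n$ in a fixed finite set. Pass to a subsequence along which $b_n$ is constant and each $t_{i,n}$ either is constant or tends to infinity. Then
$$a_n=b+\sum_{i\in J}t_{i,n}\,g_i,\qquad t_{i,n}\to\infty\quad(i\in J).$$
The $g_i$ are dominant, and all pairings of $a_n$ with simple coroots tend to infinity. So $g=\sum_{i\in J}g_i$ is strictly dominant.

Let $(\gamma,w)$ be the pair attached to $g$ by Proposition 2.4. By Proposition 2.3, each $\chi_w(g_i)|_{H_\gamma}$ is a sum of weights positive on $\gamma$. The sum of these characters over $J$ is trivial, so each of them is trivial. It follows that
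$$p_{\gamma,w}(b)=p_{\gamma,w}(a_n)\geq j.$$
Hence $m(b+Ng)\geq j$ for some $N$. For large $n$ we have $a_n-(b+Ng)\in\Gamma$, and (1) gives $m(a_n)\geq j$. This is a contradiction. ∎

## 3. Saturation away from the walls

Theorem A reduces saturation to a property of the weights of $\mathfrak m$. We make this precise and then verify the property.

### 3.1. Proof of Theorem B

**Lemma 3.1.** *It suffices to check normality for $\gamma$ outside any given finite union of hyperplanes.*

*Proof.* Given $\gamma$, take a general rational $\gamma'$ close to it. Let $\eta$ be the sum of the weights of $\mathfrak m^\gamma$ that are positive on $\gamma'$. The set of weights is symmetric, so $M_\gamma=M_{\gamma'}-\mathbb N\eta$.

Let $\chi\in Q_{\mathfrak m}$ and $N\geq1$ with $N\chi\in M_\gamma$. Then $N(\chi+t\eta)\in M_{\gamma'}$ for a large integer $t$. Hence $\chi+t\eta\in M_{\gamma'}$, and $\chi\in M_\gamma$. ∎

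*Proof of Theorem B.* The hypothesis on the roots says that the trivial one-parameter subgroup is adapted. With $w=1$ it forms a movable pair, so the congruence is necessary. By Lemma 2.1, the kernel of $T$ on $\mathfrak m$ is central in $\hat K$. Hence $(w\lambda-\lambda)|_T\in Q_{\mathfrak m}$ for all $w$ and $\lambda$.

1\. Suppose that $a$ satisfies the congruence and that $m(Na)\neq0$. For every movable pair we have $\chi_w(a)\in Q_{\mathfrak m}$ and $N\chi_w(a)\in M_\gamma$. Normality gives $(*)$, and Theorem A applies with $k=1$.

2\. Let $E=F=0$, and suppose that $c$ exists. By Lemma 3.1 and $W$-invariance, we may take $\gamma$ dominant and nonzero on all nonzero weights of $T$ in $\hat{\mathfrak k}$. Then $H_\gamma=K^\gamma=T$. Choose $w$ with $w\hat{\mathfrak b}\supset\hat{\mathfrak k}^{>0}$. The point $x_w$ has stabilizer $T$, and (2) is bijective there.

Take $\lambda$ strictly dominant. The line of weight $w\lambda$ in $V_\lambda$ has stabilizer $B$ in $K$. So $g=((w\lambda)|_T,\lambda)$ is strictly dominant. The inclusion of the $K$-module generated by this line defines an invariant section $s$ of $\mathcal L_g$ with $s(x_w)\neq0$. The orbit of $x_w$ is closed in $X_s$: otherwise its closure would contain a closed orbit whose stabilizer is diagonalizable of dimension greater than $\dim T$.

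Let $\beta\in Q_{\mathfrak m}$ and $d\geq1$ with $d\beta\in M_\gamma$. Put $b=(-\beta,0)$, so that $\chi_w(b)=\beta$. By Proposition 2.3 and Lemma 1.2, $d(b+Ng)\in\Gamma$ for large $N$. The pair $b+Ng$ satisfies the congruence and is $c$-regular for large $N$, so it lies in $\Gamma$. Proposition 2.3 now gives $\beta=\chi_w(b+Ng)\in M_\gamma$. ∎

Normality is a real restriction. For the torus $\operatorname{diag}(1,t^2,t^5)$ of $GL_3$, the monoid $M_\gamma$ with $\gamma>0$ is generated by $2$ and $3$.

### 3.2. Normality for fixed groups and subgroups of maximal rank

**Proposition 3.2.** *Let $\mathfrak g$ be semisimple and $\sigma$ an automorphism of finite order, possibly the identity. Let $\mathfrak h$ be the Lie algebra of a reductive subgroup, with a Cartan subalgebra $\mathfrak t$ that is also a Cartan subalgebra of $\mathfrak g^\sigma$. Then $\mathfrak m=\mathfrak g/\mathfrak h$ is normal. If $\mathfrak h$ contains no nonzero ideal of $\mathfrak g$, then $Q_{\mathfrak m}$ is the restriction to $\mathfrak t$ of the root lattice of $\mathfrak g$.*

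*Proof.* Identify $\mathfrak m$ with the orthogonal of $\mathfrak h$ for the Killing form. The centralizer of $\mathfrak t$ in $\mathfrak g$ is a Cartan subalgebra, whose $\sigma$-fixed part is $\mathfrak t$ [Kac, §8.1]. By Lemma 3.1 we may take $\gamma$ regular in $\mathfrak g$.

Then $\sigma$ permutes the simple roots $\alpha_i$ defined by $\gamma$. Two simple roots have the same restriction $\bar\alpha_i$ to $\mathfrak t$ exactly when they lie in one $\sigma$-orbit. The distinct restrictions are linearly independent. In particular, the $\mathfrak t$-weight space of $\bar\alpha_i$ in $\mathfrak g$ is the sum of the simple root spaces of that orbit.

Let $J$ be the set of $i$ such that $\bar\alpha_i$ is not a weight of $\mathfrak m$. For $j\in J$, the root spaces of $\pm\alpha_j$ lie in $\mathfrak h$. Together with $\mathfrak t$, they generate a reductive subalgebra $\mathfrak l\subset\mathfrak h$, with simple roots $\bar\alpha_j$ for $j\in J$.

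Let $\mathfrak u$ be the nilradical of the standard parabolic subalgebra of $\mathfrak g$ defined by $J$. The positive root spaces outside $\mathfrak u$ lie in $\mathfrak h$, so every weight of $\mathfrak m^{>0}$ is a weight of $\mathfrak u$. The Lie algebra $\mathfrak u$ is generated by the irreducible $\mathfrak l$-modules $U_i$, for $i\notin J$, generated by the root spaces of the $\alpha_i$. The lowest weight of $U_i$ is $\bar\alpha_i$.

For $i\notin J$, the space $\mathfrak m$ contains a nonzero vector of weight $\bar\alpha_i$. This vector lies in a sum of modules isomorphic to $U_i$. Since $\mathfrak m$ is stable under $\mathfrak l$, it contains a copy of $U_i$. Therefore **$M_\gamma$ is generated by the weights of the $U_i$**.

Let $I$ be a set of representatives of the $\sigma$-orbits outside $J$. Let $\beta\in Q_{\mathfrak m}$ with $N\beta\in M_\gamma$, and write
$$\beta=\sum_{i\in I}n_i\bar\alpha_i+\sum_{j\in J}c_j\bar\alpha_j,\qquad n_i,c_j\in\mathbb Z.$$
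By linear independence, $n_i\geq0$ and $N\beta$ is a weight of $\bigotimes_iU_i^{\otimes Nn_i}$. Put $\nu=\sum_{i\in I}n_i\bar\alpha_i$. Then $\beta$ lies in the convex hull of the orbit of $\nu$ under the Weyl group of $\mathfrak l$, and $\beta-\nu$ is in the root lattice of $\mathfrak l$. So $\beta$ is a weight of the irreducible $\mathfrak l$-module of lowest weight $\nu$. That module is the Cartan component of $\bigotimes_iU_i^{\otimes n_i}$. Hence $\beta\in M_\gamma$.

Finally, $\mathfrak m+[\mathfrak m,\mathfrak m]$ is an ideal of $\mathfrak g$, and its orthogonal is an ideal contained in $\mathfrak h$. Under the last hypothesis $\mathfrak m$ therefore generates $\mathfrak g$, which gives the assertion on $Q_{\mathfrak m}$. ∎

*Proof of Theorem C.* Apply Proposition 3.2 to $\mathfrak k\subset\hat{\mathfrak k}$, with $\sigma=1$ in the case of maximal rank. Then use Theorem B and the description of the moment polytope recalled in the introduction. ∎

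## 4. Projection of elliptic orbits. Examples

We finish with the noncompact groups. In §§4.1 and 4.2, $G_0$ is as in Theorem D, $K$ is the complexification of $K_0$, and $\mathfrak g=\mathfrak k\oplus\mathfrak p$.

### 4.1. Blattner's formula and the variety $X$

Fix a positive system of $\mathfrak g$ containing the roots of $B$. There are finitely many, so it suffices to find a constant for each. Let $\beta_1,\dots,\beta_q$ be its noncompact roots, and let $\rho_c$, $\rho_n$ be the usual half-sums. Take
$$\hat K=K,\qquad E=0,\qquad F=\mathfrak p,\qquad V=\bigoplus_i\mathfrak g_{-\beta_i}.$$
Then $\mathfrak m=\mathfrak p$. By Proposition 3.2 it is normal, and $Q_{\mathfrak m}=Q$.

Let $\mathcal P$ be the partition function of $\beta_1,\dots,\beta_q$. By Hecht and Schmid [HS], the multiplicity of $V_\mu$ in the discrete series $\pi$ attached to this positive system, with lowest $K_0$-type $\Lambda$, is
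$$\mathrm{Bl}(\mu,\Lambda)=\sum_{u\in W}\varepsilon(u)\,\mathcal P\bigl(u(\mu+\rho_c)-\rho_c-\Lambda\bigr).$$

**Lemma 4.1.** *If $\Lambda-2\rho_n+2\rho_c$ is strictly dominant for $K$, then $m(\mu,\Lambda)=\mathrm{Bl}(\mu,\Lambda)$ for every dominant $\mu$.*

*Proof.* The variety $Y=K\times_{B^-}V$ is smooth and projective over $\mathfrak p$. Its canonical bundle has weight $2\rho_n-2\rho_c$. By relative Kodaira vanishing, the line bundle of weight $\Lambda$ on $Y$ has no higher cohomology. So $m(\mu,\Lambda)$ is the multiplicity of $V_\mu$ in the Euler characteristic of the bundle on $K/B^-$ with fibre $\operatorname{Sym}V^*\otimes\mathbb C_\Lambda$. Bott's theorem gives $\mathrm{Bl}(\mu,\Lambda)$. ∎

Theorem B now yields the following statement, which needs no hypothesis on the chamber containing $\Lambda$.

**Corollary 4.2.** *There is a constant $c$ such that, if $\Lambda$ and $\mu$ are $c$-regular for $K$, then $V_\mu\subset\pi$ if and only if $\mu-\Lambda\in Q$ and $(\mu,\Lambda)\in\mathcal C$.*

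### 4.2. Proof of Theorem D

Assume that $\Lambda$ is strictly dominant for the chosen positive system of $\mathfrak g$, and put $\Delta=\Delta_{K_0}(G_0\cdot\Lambda)$. This set is closed, since the orbit projection is proper, and it contains $\Lambda$.

We use the theorem of Duflo, Heckman and Vergne ([DHV]; see also [De, §3.1]) in the following form. On the open Weyl chamber of $K$, the formula
$$\nu(f)=\sum_{u\in W}\varepsilon(u)\int_{\mathbb R_+^q}f\Bigl(u\bigl(\Lambda+\textstyle\sum_it_i\beta_i\bigr)\Bigr)\,dt$$
gives the image of the Liouville measure of the symplectic cross-section of $G_0\cdot\Lambda$. In particular, $\nu$ is a positive measure whose support is the intersection of $\Delta$ with the open chamber.

By Corollary 4.2, Theorem D follows from the next lemma. It is a standard consequence of [DHV], and we include the argument.

**Lemma 4.3.** *A strictly dominant weight $\mu$ lies in $\Delta$ if and only if $(\mu,\Lambda)\in\mathcal C$.*

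*Proof.* Put
$$\nu_N=N^{-q}\sum_{\mu'}m(\mu',N\Lambda)\,\delta_{\mu'/N},$$
the sum being over dominant weights. Lemma 4.1 applies to $N\Lambda$ for large $N$. Let $f$ be continuous with compact support in the open chamber. Then $\nu_N(f)$ is a Riemann sum for $\nu(f)$, up to shifts of size $O(1/N)$. So $\nu_N(f)\to\nu(f)$.

If $\mu\in\Delta$, it is therefore a limit of points $\mu'/N$ with $(\mu',N\Lambda)\in\Gamma$. Hence $(\mu,\Lambda)\in\mathcal C$.

Conversely, suppose that $(\mu,\Lambda)\in\mathcal C$. Fix a rational $t\in(0,1)$ and put $h_t(\xi)=(1-t)\mu+t\xi$. For sufficiently divisible $N$, inequality (1) gives
$$m\bigl((1-t)N\mu+\mu',N\Lambda\bigr)\geq m(\mu',tN\Lambda).$$
In the limit, $\nu(f)\geq t^q\,\nu(f\circ h_t)$ for $f\geq0$ supported near $h_t(\Lambda)$. Since $\Lambda$ is in the support of $\nu$, we get $h_t(\Lambda)\in\Delta$. Letting $t\to0$ gives $\mu\in\Delta$. ∎

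### 4.3. Restrictions of holomorphic discrete series

Let $G_0$ be a connected linear semisimple group of Hermitian type, and let $z_0$ define the complex structure. Let $\sigma$ be an automorphism of finite order that commutes with the Cartan involution and fixes $z_0$. Let $G_0'$ be the identity component of its fixed group, and assume that $G_0'$ contains no simple factor of $G_0$. Examples are the symmetric subgroups of holomorphic type, and the diagonal subgroups, which give tensor products.

By Jakobsen and Vergne [JV], the multiplicity of the holomorphic discrete series $\pi'_\mu$ in $\pi_\Lambda|_{G_0'}$ is
$$m(\mu,\Lambda)=\dim\operatorname{Hom}_{K'}\bigl(V_\mu,\,V_\Lambda\otimes\operatorname{Sym}(\mathfrak p^+/\mathfrak p'^+)\bigr).$$
This is the setting of §1.1 for the pair $K'\subset K$, with $F=0$ and $E=(\mathfrak p^+/\mathfrak p'^+)^*$. Here $\mathfrak m\cong\mathfrak g/\mathfrak g'$, and a Cartan subalgebra of $\mathfrak k'$ is one of $\mathfrak g'$. Proposition 3.2 and Theorem B give:

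**Corollary 4.4.** *There is a constant $c$ such that, for $\Lambda$ and $\mu$ $c$-regular for $K$ and $K'$, the representation $\pi'_\mu$ occurs in $\pi_\Lambda$ if and only if $\Lambda|_{T'}-\mu$ lies in the restriction of the root lattice of $G_0$ and $m(N\mu,N\Lambda)\neq0$ for some $N\geq1$.*

Paradan [P3] describes the last condition in terms of the projection of $G_0\cdot\Lambda$ to the dual of the Lie algebra of $G_0'$.

### 4.4. The group $Sp(2n,\mathbb R)$

Let $n\geq2$ and consider a holomorphic discrete series. Its polyhedron is defined in the Weyl chamber by $\mu_i\geq\Lambda_i$ for all $i$ [De]. The congruence says that $\sum(\mu_i-\Lambda_i)$ is even. The module $\operatorname{Sym}\mathfrak p^+$ is the sum of the $V_\delta$ over the partitions $\delta$ with even parts.

If either $\Lambda$ or $\mu$ has all its entries equal, then $V_\mu$ occurs only when every $\mu_i-\Lambda_i$ is even. The other weight can be arbitrarily far from the walls. So neither regularity hypothesis can be dropped.

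For $n=2$ the theorems can be checked directly. Put $r_i=\mu_i-\Lambda_i$, and assume $r_i\geq0$ with $r_1+r_2$ even. By the Clebsch–Gordan rule, $m(\mu,\Lambda)$ is the number of even integers in
$$\bigl[\max(0,\mu_2-\Lambda_1),\ \min(r_1,r_2)\bigr].$$
If $\mu_2>\Lambda_1$, this interval has length $\min(\Lambda_1-\Lambda_2,\mu_1-\mu_2)$. Otherwise it contains $0$. So $c=1$ suffices for the occurrence of $V_\mu$.

Far from the walls, a small multiplicity must equal $\min_i(\lfloor r_i/2\rfloor+1)$. The two numbers $\lfloor r_i/2\rfloor+1$ are the functions $p_{\gamma,1}$ for $\gamma=(-1,0)$ and $\gamma=(0,-1)$, in agreement with Theorem A.

## Abstract

For every pair of connected reductive groups, we determine the support and the small values of the branching multiplicities outside a fixed neighbourhood of the walls of the Weyl chambers. Each inequality of the moment polytope is replaced by membership in an explicit monoid. In this range, saturation holds for all symmetric subgroups and all subgroups of maximal rank. For a sufficiently regular discrete series of any linear semisimple group, the $K$-types in this range are exactly the lattice points of the projection of the orbit through the lowest $K$-type.

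**Keywords.** Coadjoint orbit, moment polyhedron, discrete series, branching law, saturation.

**Mathematics Subject Classification.** 22E46, 53D20, 14L24.
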